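\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the sharpness of Lenglart's domination inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Geiss and Scheutzow showed that the constant $c_p=\frac{p^{-p}}{1-p}$, $p\in(0,1)$, in Lenglart's domination inequality cannot be lowered. We give a shorter proof. The example is an explicit function of one Brownian motion and its running maximum, and both of its $p$-th moments are read off from the gambler's ruin formula. No stochastic calculus is used. We also recover the monotone version of the inequality with its optimal constant $p^{-p}$.
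\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60G44, 60G40, 60J65

\section{Introduction}

This note contains a short proof that the constant in the following inequality is optimal. Filtrations are assumed to satisfy the usual conditions, and we write $X^*:=\sup_{t\geq0}X_t$ for a non-negative process $X$.

\begin{theorem}[Lenglart's inequality, {\cite[Lemma 2.2 (ii)]{MS}}]\label{th:lenglart}
Suppose that $X$ and $G$ are adapted, right-continuous and non-negative, that $G$ is predictable and non-decreasing, and that
\begin{equation}\label{eq:dom}
\E[X_\tau\mid\F_0]\leq\E[G_\tau\mid\F_0]\qquad\text{for every bounded stopping time }\tau .
\end{equation}
If $0<p<1$ and $c_p:=\frac{p^{-p}}{1-p}$, then $\E[(X^*)^p\mid\F_0]\leq c_p\,\E[(G^*)^p\mid\F_0]$.
\end{theorem}

Lenglart \cite{Lenglart} obtained this with the constant $\frac{2-p}{1-p}$. The value $c_p$ is due to Revuz and Yor \cite[Exercise IV.4.30]{RY} in the continuous case and to Ren and Shen \cite{RS} in the c\`adl\`ag case. Revuz and Yor asked for the best constant \cite[Question IV.1]{RY}, and Geiss and Scheutzow \cite[Theorem 2.1]{GS} proved that it is $c_p$, already for continuous processes. Theirs is the only earlier proof that we know of.

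The example in \cite{GS} has two stages. First, $X$ is brought to about $1/p$ times the value of $G$. Then $G$ is frozen and $X$ moves as a martingale until it hits $0$, which contributes the factor $(1-p)^{-1}$. The first stage uses a process with one jump at an exponential time, together with its compensator. This pair is truncated to make the moments finite, the jump is replaced by an interpolation to make the paths continuous, and the filtration is enlarged by an independent Brownian motion for the second stage. The ratio of the moments is then bounded from below, and Theorem~\ref{th:lenglart} identifies its limit.

We keep the two stages, but let a single Brownian path perform both: it runs from $1$ down to $0$, and then back up to its previous maximum. The jump process, the truncation, the interpolation and the enlargement all disappear. The two stages become two instances of one ruin problem, and the ratio of the moments is computed exactly, without Theorem~\ref{th:lenglart}.

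The ingredients are classical. In our example, $G-X$ is a martingale of Az\'ema and Yor \cite{AY}; see also \cite{CEO}. Nikeghbali \cite{Nik} studies a class of submartingales containing our $X$ and applies Lenglart's inequality to it, with the constant $\frac{2-p}{1-p}$. Ba\~nuelos and Os\k{e}kowski \cite[Section 3.3]{BO} stop one Brownian motion in two stages, with a parameter just below its critical value, to prove the sharpness of a different inequality, between the supremum and the infimum of a martingale. Their first stage is an infinite sequence of exit times from growing intervals. What we add is the observation that the pair \eqref{eq:example} below settles the question of Revuz and Yor in a few lines.

\section{Main results}

Let $B$ be a Brownian motion with $B_0=1$ and let $(\F_t)_{t\geq0}$ be its augmented natural filtration. Put
\[
S_t:=\max_{s\leq t}B_s,\qquad T:=\inf\{t\geq0\mid B_t=0\},\qquad R:=\inf\{t\geq T\mid B_t=S_T\}.
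\]
The stopping times $T$ and $R$ are almost surely finite. For $a>1$ define
\begin{equation}\label{eq:example}
X_t:=a\,S_{t\wedge R}^{\,a-1}\,(S_{t\wedge R}-B_{t\wedge R}),\qquad G_t:=S_{t\wedge R}^{\,a}.
\end{equation}

\begin{theorem}[Sharpness of $c_p$]\label{th:main}
Let $p\in(0,1)$ and $1<a<1/p$. The processes \eqref{eq:example} are continuous, fulfil the hypotheses of Theorem~\ref{th:lenglart}, and satisfy
\begin{equation}\label{eq:moments}
\E[(G^*)^p]=\frac1{1-ap},\qquad \E[(X^*)^p]=\frac{a^p}{1-p}\cdot\frac1{1-ap}.
\end{equation}
Hence the pairs $(X^{(n)},G^{(n)})$ belonging to any sequence $a_n\in(1,1/p)$ with $a_n\to1/p$ satisfy
\[
\lim_{n\to\infty}\frac{\E\big[(\sup_{t\geq0}X^{(n)}_t)^p\big]}{\E\big[(\sup_{t\geq0}G^{(n)}_t)^p\big]}=\frac{p^{-p}}{1-p},
\]
and Theorem~\ref{th:lenglart} fails for every constant smaller than $c_p$.
\end{theorem}

\begin{remark}
Both processes can be made to start at $0$. We have $X_0=0$ and $G_0=1$, and \eqref{eq:mean} below shows that \eqref{eq:dom} holds, with equality, for the pair $(X,G-1)$. Since $(G^*)^p-1\leq(G^*-1)^p\leq(G^*)^p$ and $\E[(G^*)^p]\to\infty$ as $a\uparrow1/p$, the limit of the ratios does not change. So $c_p$ is optimal even for continuous non-negative submartingales starting at $0$ and their compensators, in a Brownian filtration.
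\end{remark}

The first stage of the example also gives the sharpness part of the second result of \cite{GS}. We include a full proof of that result, which is not needed for Theorem~\ref{th:main}.

\begin{theorem}[Monotone version, {\cite[Theorem 2.2]{GS}}]\label{th:mono}
Let $p\in(0,1)$. If $X$ and $G$ fulfil the hypotheses of Theorem~\ref{th:lenglart} and $X$ is non-decreasing, then
\begin{equation}\label{eq:mono}
\E[(X^*)^p\mid\F_0]\leq p^{-p}\,\E[(G^*)^p\mid\F_0].
\end{equation}
There is such a pair $(\tilde X,\tilde G)$ with continuous paths for which $\E[\tilde X_n^p]/\E[\tilde G_n^p]\to p^{-p}$ as $n\to\infty$. Thus $p^{-p}$ is optimal.
\end{theorem}

\begin{remark}
Inequality \eqref{eq:mono} sharpens a bound of Pratelli \cite{Pratelli} and Lenglart \cite{Lenglart}. Its discrete-time predecessor is due to Garsia \cite[Theorem III.4.4]{Garsia} and was shown to be sharp by Wang \cite[Theorem 2]{Wang}.
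\end{remark}

\section{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Both processes are continuous, adapted and non-negative, $G$ is non-decreasing, and $\F_0$ is trivial. It remains to check $\E[X_\tau]\leq\E[G_\tau]$ and \eqref{eq:moments}.

\medskip\noindent\emph{Domination.} Let $\tau$ be a bounded stopping time and $\sigma:=\tau\wedge R$. By optional stopping,
\[
\E\big[(B_\sigma-u)\one_{\{S_\sigma\geq u\}}\big]=(1-u)^+\qquad\text{for all }u>0.
\]
Indeed, the variable on the left is $B_\sigma-u$ if $u\leq1$. If $u>1$, it is $B_\sigma-B_{\sigma\wedge H_u}$, where $H_u$ is the hitting time of $u$. Moreover,
\[
G_\tau-X_\tau=aB_\sigma S_\sigma^{a-1}-(a-1)S_\sigma^a=a(a-1)\int_0^{S_\sigma}(B_\sigma-u)\,u^{a-2}\,\dd u .
\]
As $\max_{s\leq\sigma}|B_s|$ has moments of all orders, Fubini's theorem applies and gives
\begin{equation}\label{eq:mean}
\E[G_\tau]-\E[X_\tau]=a(a-1)\int_0^1(1-u)\,u^{a-2}\,\dd u=1 .
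\end{equation}

\medskip\noindent\emph{Moments.} Let $Y$ be the maximum, before it hits $0$, of a Brownian motion started at $x>0$. The gambler's ruin formula says that $\PP[Y\geq y]=x/y$ for $y\geq x$, so
\begin{equation}\label{eq:ruin}
\E[Y^q]=\int_x^\infty y^q\,\frac{x}{y^2}\,\dd y=\frac{x^q}{1-q}\qquad\text{for }0<q<1 .
\end{equation}
Since $S$ is constant on $[T,R]$, we have $G^*=S_T^a$. Thus \eqref{eq:ruin} with $x=1$ and $q=ap$ gives the first identity in \eqref{eq:moments}.

For $t\leq T$ we have $B_t\geq0$, hence $X_t\leq aS_T^a=X_T$. Therefore
\[
X^*=a\,S_T^{a-1}\max_{T\leq t\leq R}(S_T-B_t).
\]
Given $\F_T$, the process $(S_T-B_{T+s})_{s\geq0}$ is a Brownian motion started at $S_T$, by the strong Markov property, and its first zero is $R-T$. Thus \eqref{eq:ruin} with $x=S_T$ and $q=p$ gives
\[
\E[(X^*)^p\mid\F_T]=a^pS_T^{(a-1)p}\,\frac{S_T^p}{1-p}=\frac{a^p}{1-p}\,(G^*)^p .
\]
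Taking expectations yields the second identity in \eqref{eq:moments}.
\end{proof}

\begin{remark}
The domination $\E[X_\tau]\leq\E[G_\tau]$ is the bound $\E[S_\sigma^a]\leq\frac{a}{a-1}\E[B_\sigma S_\sigma^{a-1}]$, familiar from the textbook proof of Doob's $L^a$ inequality, and we have derived it in the usual way. It holds for every $a>1$. The condition $a<1/p$ serves only to make the moments finite.
\end{remark}

\section{Proof of Theorem \ref{th:mono}}

The stopping argument leading to \eqref{eq:level} is the standard one from \cite{Lenglart,Pratelli,GS}. We conclude from it by H\"older's inequality, again as in the proof of Doob's inequality.

\begin{proof}[Proof of Theorem \ref{th:mono}]
\emph{The inequality.} The hypotheses are preserved when $X$ and $G$ are multiplied by $\one_A$ with $A\in\F_0$. So it suffices to prove \eqref{eq:mono} for plain expectations, and we may assume $\E[(G^*)^p]<\infty$.

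Fix $u>0$. As $G$ is predictable and right-continuous, $\rho:=\inf\{t\geq0\mid G_t\geq u\}$ is a predictable time. Choose bounded stopping times $\rho_k\uparrow\rho$ with $\rho_k<\rho$ on $\{\rho>0\}=\{G_0<u\}$. On this event $G_{\rho_k}\leq G^*\wedge u$, and on the smaller event $\{G^*<u\}$ we have $X_{\rho_k}\uparrow X^*$. By \eqref{eq:dom},
\begin{equation}\label{eq:level}
\E\big[X^*\one_{\{G^*<u\}}\big]\leq\lim_{k\to\infty}\E\big[X_{\rho_k}\one_{\{G_0<u\}}\big]\leq\E[G^*\wedge u].
\end{equation}
Letting $u\downarrow0$ shows that $X^*=0$ almost surely on $\{G^*=0\}$. We read $X^*(G^*)^{p-1}$ as $0$ there. Integrating \eqref{eq:level} against $(1-p)u^{p-2}\,\dd u$ over $(0,\infty)$ gives
\[
\E[X^*(G^*)^{p-1}]\leq p^{-1}\,\E[(G^*)^p].
\]
By H\"older's inequality,
\[
\E[(X^*)^p]\leq\E[X^*(G^*)^{p-1}]^p\;\E[(G^*)^p]^{1-p}\leq p^{-p}\,\E[(G^*)^p].
\]

\medskip\noindent\emph{Sharpness.} Now let $X$ and $G$ be given by \eqref{eq:example} with $a=1/p$, and put
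\[
\tilde G_t:=G_{t\wedge T}=S_{t\wedge T}^{1/p},\qquad \tilde X_t:=p^{-1}\,\tilde G_t\,\min\{(t-T)^+,1\}.
\]
These processes are continuous, adapted and non-decreasing. They satisfy \eqref{eq:dom} by \eqref{eq:mean}, because $\tilde X_t\leq X_{t\wedge T}$. We have $\tilde X_n^p\leq p^{-p}\tilde G_n^p$, with equality on $\{T\leq n-1\}$. Also $\E[\tilde G_n^p]=\E[S_{n\wedge T}]$ is finite and increases to $\E[S_T]=\infty$. It is therefore enough to bound
\[
\E\big[S_{n\wedge T}\one_{\{T>n-1\}}\big]\leq\sqrt n\;\PP[T>n-1]+\E\big[(S_{n\wedge T}-\sqrt n\,)^+\big]
\]
uniformly in $n\geq2$. By the reflection principle, $\PP[T>t]\leq t^{-1/2}$ and $\E[S_t-1]\leq t^{1/2}$. So the first term is at most $\sqrt2$. The level $\sqrt n$ is reached before $T$ with probability $1/\sqrt n$, so by the strong Markov property the second term is at most $\E[S_n-1]/\sqrt n\leq1$.
\end{proof}

\begin{thebibliography}{99}

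\bibitem{AY} J.~Az\'ema and M.~Yor, \emph{Une solution simple au probl\`eme de Skorokhod}, S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979, 90--115.

\bibitem{BO} R.~Ba\~nuelos and A.~Os\k{e}kowski, \emph{Sharp maximal $L^p$-estimates for martingales}, Illinois J. Math. \textbf{58} (2014); arXiv:1312.5038.

\bibitem{CEO} L.~Carraro, N.~El Karoui and J.~Ob{\l}\'oj, \emph{On Az\'ema--Yor processes, their optimal properties and the Bachelier--drawdown equation}, Ann. Probab. \textbf{40} (2012), 372--400.

\bibitem{Garsia} A.~M.~Garsia, \emph{Martingale inequalities: Seminar notes on recent progress}, Benjamin, 1973.

\bibitem{GS} S.~Geiss and M.~Scheutzow, \emph{Sharpness of Lenglart's domination inequality and a sharp monotone version}, Electron. Commun. Probab. \textbf{26} (2021), 1--8; arXiv:2101.10884.

\bibitem{Lenglart} E.~Lenglart, \emph{Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B \textbf{13} (1977), 171--179.

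\bibitem{MS} S.~Mehri and M.~Scheutzow, \emph{A stochastic Gronwall lemma and well-posedness of path-dependent SDEs driven by martingale noise}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{18} (2021), 193--209.

\bibitem{Nik} A.~Nikeghbali, \emph{A class of remarkable submartingales}, Stochastic Process. Appl. \textbf{116} (2006), 917--938.

\bibitem{Pratelli} M.~Pratelli, \emph{Sur certains espaces de martingales localement de carr\'e int\'egrable}, S\'eminaire de Probabilit\'es X, Lecture Notes in Math. 511, Springer, 1976, 401--413.

\bibitem{RS} Y.~Ren and J.~Shen, \emph{A note on the domination inequalities and their applications}, Statist. Probab. Lett. \textbf{82} (2012), 1160--1168.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.

\bibitem{Wang} G.~Wang, \emph{Sharp inequalities for the conditional square function of a martingale}, Ann. Probab. \textbf{19} (1991), 1679--1688.

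\end{thebibliography}

\end{document}
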